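\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qCat}{\underline{\mathrm{qCat}}_\infty}
\newcommand{\sSet}{\underline{\mathrm{sSet}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\wlim}[2]{\{#1,#2\}}
\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
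\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\coll}{coll}

\title[Sharp completeness results for weighted limits]{Sharp completeness results for weighted limits and homotopy limits of quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the quasi-categories in a diagram have limits of some shape, but that only certain designated functors in the diagram are known to preserve them. We determine exactly which projective cofibrant weights guarantee, whatever the shape and the diagram, that the weighted limit has these limits too. The condition is that the augmentation of a localised bar construction on the weight has a left adjoint, and it is already forced by the case of binary products. We also determine which projections preserve the limits and which families of projections create them. For a generating family, the answer is the same for every shape that is neither empty nor absolute. For homotopy limits the criterion asks for initial objects in localised slices of the indexing category. The resulting class of weights contains those in the completeness theorems of Riehl--Verity and Ko's rigged inserters, together with weights that cannot be built from rigged cells.
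\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a small simplicial category $\bA$ and a class of $0$-arrows in it, called \emph{tight}, that contains the identities and is closed under composition. A \emph{diagram} is a simplicial functor $D\colon\bA\to\qCat$ into the simplicial category of quasi-categories. Given a simplicial set $X$, call $D$ \emph{$X$-admissible} if every $Da$ has limits of shape $X$ and the tight arrows act by functors that preserve them. Nothing is asked of the other arrows.

Riehl and Verity \cite[Theorem 1.1]{RV} proved that when all arrows are tight, the limit $\wlim WD$ of an $X$-admissible diagram by any projective cofibrant weight $W$ has limits of shape $X$. They also showed that for one particular weight, the one defining the algebras for a homotopy coherent monad, only the identities need be tight \cite[Theorem 5.7]{RV}. In this paper we find all of the weights for which such a theorem holds, for every choice of tight arrows.

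Throughout, $W$ is a projective cofibrant weight whose values are quasi-categories; by Recall \ref{rec:weights} the second condition costs nothing. In \S\ref{sec:resolutions} we localise the bar construction on $W$ to obtain a map of weights $q\colon QW\to W$. The objects of $QW(b)$ are symbols $f[w]$, with $f\colon a\to b$ and $w\in Wa$, and $q(f[w])=fw$. There are arrows $f[w]\to[fw]$, which are invertible when $f$ is tight, and $w\mapsto[w]$ is right adjoint to the component $q_b$. We call $W$ \emph{coreflective} if each $q_b$ also has a fully faithful \emph{left} adjoint, and every $0$-arrow of $\bA$ preserves the essential images of these left adjoints. A vertex $w$ is then \emph{generic} if the left adjoint carries it to an object isomorphic to $[w]$.

\begin{thm}\label{thm:existence}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every simplicial set $X$ and every $X$-admissible diagram $D$, the quasi-category $\wlim WD$ has limits of shape $X$.
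\item For every diagram $D$ that is admissible for binary products, $\wlim WD$ has binary products.
\item $W$ is coreflective.
\end{enumerate}
Suppose these hold. Then a transformation of $X$-admissible diagrams whose components preserve limits of shape $X$ induces a functor that preserves them. Moreover, for a vertex $w\in Wa$, the projection $\pi_w\colon\wlim WD\to Da$ preserves all of the limits in (i) if and only if it preserves all of the products in (ii), if and only if $w$ is generic.
\end{thm}

Condition (ii) asserts only that products exist, with no assumption on how they are computed. In practice one often wants more. Say that a set $S$ of vertices of $W$ \emph{creates} limits of shape $X$ in $\wlim WD$ if these limits exist, and a cone is a limit cone exactly when its image under each $\pi_s$, $s\in S$, is one. Say that $S$ \emph{generates} $W$ if each vertex is isomorphic to one of the form $fs$, with $f$ any $0$-arrow and $s\in S$, and that it \emph{generates up to retracts} if each vertex is a retract of one of these. Finally, call $X$ \emph{absolute} if all functors of quasi-categories preserve all limits of shape $X$.

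\begin{thm}\label{thm:creation}
For a set $S$ of vertices of $W$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $S$ creates limits of shape $X$ in $\wlim WD$, for all $X$ and all $X$-admissible $D$.
\item $S$ creates binary products in $\wlim WD$, for all $D$ admissible for binary products.
\item $S$ generates up to retracts, $W$ is coreflective, and each $s\in S$ is generic.
\item $S$ generates up to retracts, and there is a map $\sigma\colon W\to QW$ with $q\sigma\cong\id_W$ and $\sigma s\cong[s]$ for each $s\in S$.
\end{enumerate}
If $S$ generates $W$, and $X$ is any one simplicial set that is neither empty nor absolute, these are also equivalent to:
\begin{enumerate}[label=(\roman*),start=5]
\item For all $X$-admissible $D$, the quasi-category $\wlim WD$ has limits of shape $X$ and each $\pi_s$, $s\in S$, preserves them.
\end{enumerate}
\end{thm}

For example, a creation theorem for pullbacks, or for limits of towers, by a generating set of projections implies the same theorem for limits of every shape. The restrictions on shapes in both theorems are needed; see Examples \ref{ex:pullbacks} and \ref{ex:empty}. The statements for colimits follow on passing to opposites in the diagrams, the weights, and the hom-spaces of $\bA$.

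For homotopy limits the criterion can be read off from the indexing category.

\begin{cor}\label{cor:holim}
Let $\bA$ be an ordinary category, and let $L_b$ be the quasi-category obtained from the slice $\bA/b$ by inverting the morphisms whose underlying arrow is tight. The homotopy limit of every $X$-admissible diagram has limits of shape $X$, for every $X$, if and only if each $L_b$ has an initial object and postcomposition with each arrow of $\bA$ preserves these. The projection to $Db$ then always preserves the limits if and only if $\id_b$ is initial in $L_b$. When only identities are tight, the condition for existence is that every slice $\bA/b$ has an initial object.
\end{cor}

The model for these results in 2-category theory is the work of Lack and Shulman \cite{LS}, from whom we take the words ``tight'' and ``rigged''. They characterise the limits that lift to the lax morphisms of algebras for \emph{all} 2-monads: the weight must be a coalgebra for a comonad classifying weak transformations, and must be generated by its tight part. Our $QW$ plays the role of their classifier. Coreflectivity corresponds to their coalgebra condition, by way of the principle that such structures are adjoint to counits \cite{Kock}. Apart from the passage to quasi-categories, our results differ in two ways. Necessity is deduced from a single kind of structure, such as binary products, and Theorem \ref{thm:existence} has no generation condition.

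\subsection*{Outline of the proof}

The argument has three steps, which are carried out in \S\ref{sec:resolutions}, \S\ref{sec:sufficiency}, and \S\ref{sec:necessity}.
\begin{enumerate}[label=(\Roman*)]
\item Show that $QW$ is built from cells with tight final vertex, so that $\wlim{QW}D$ always has the required limits.
\item For coreflective $W$, exhibit $\wlim WD$ as a coreflective subcategory of $\wlim{QW}D$.
\item Conversely, build an admissible diagram from $q$ itself, in such a way that one particular limit in its weighted limit is a left adjoint to $q$.
\end{enumerate}
Step (II) applies equally to absolute lifting diagrams in any $\infty$-cosmos, and so to adjunctions and cartesian fibrations; see Theorem \ref{thm:cosmos}.

Several sufficient conditions were known. The closest work is that of Ko \cite{Ko}, who extends the theorems of \cite{RV} to $\infty$-cosmoi, to adjunctions and fibrations, and to \emph{rigged $n$-inserters}, the limits that correspond to attaching one cell with tight final vertex. Linskens \cite[\S3]{Lin} gives sufficient conditions for limits and adjoints in partially lax limits. We claim no novelty for the cellular induction in Lemma \ref{lem:rigged}, which is the argument of \cite[5.15--5.17]{RV} and underlies \cite{Ko}. We know of no earlier converse to these quasi-categorical results. Examples \ref{ex:comonad} and \ref{ex:regular} show that our criterion also admits weights that are not equivalent to any complex of rigged cells.

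\section{Weighted limits and relatively terminal objects}\label{sec:prelim}

\begin{rec}[weighted limits]\label{rec:weights}
A \emph{weight} is a simplicial functor $U\colon\bA\to\sSet$, and $\wlim UD$ is the simplicial set of natural transformations $U\to D$. The projection $\pi_u$ evaluates at a vertex $u\in Ua$. Taking homotopy categories of these hom-spaces makes the weights into a 2-category. Write $\bA_a$ for $\bA(a,-)$. A \emph{projective cell complex} is a weight built from the empty one by attaching cells $\partial\Delta^n\times\bA_a\inc\Delta^n\times\bA_a$, and a \emph{projective cofibrant} weight is a retract of one.

If $U$ is projective cofibrant, then $\wlim U-$ carries diagrams to quasi-categories, pointwise isofibrations to isofibrations, and pointwise equivalences to equivalences \cite[\S5.2]{RVadj}. It commutes with cotensors and comma constructions, and carries pointwise full subdiagrams to full subcategories. Consequently, if $j$ is pointwise fully faithful then $\wlim Uj$ is fully faithful, and its essential image consists of the transformations that send every vertex into the essential image of $j$.

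By repeatedly attaching inner horns $\Lambda^n_k\times\bA_a\inc\Delta^n\times\bA_a$, we may embed $U$ in a weight $U'$ with the same vertices whose values are quasi-categories. Each restriction $\wlim{U'}D\to\wlim UD$ is a trivial fibration. We call this \emph{filling the inner horns} of $U$.
\end{rec}

\begin{defn}
Let $p\colon E\to B$ be a functor of quasi-categories. An object $e\in E$ is \emph{$p$-terminal} if $\Map_E(x,e)\to\Map_B(px,pe)$ is an equivalence for all $x\in E$. The dual notion is \emph{$p$-initial}. We call $p$ a \emph{reflector} if each object of $B$ is isomorphic to the image of a $p$-terminal object. A commutative square from a reflector $p$ to a reflector $p'$ is \emph{exact} if it carries $p$-terminal objects to $p'$-terminal objects. A transformation of diagrams is an \emph{admissible reflector} if its components are reflectors and its naturality squares at tight arrows are exact.
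\end{defn}

\begin{obs}\label{obs:terminal}
We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item The $p$-terminal objects are closed under isomorphism, and two of them with isomorphic images are isomorphic.
\item By the pointwise criterion for adjoints, $p$ is a reflector exactly when it has a right adjoint $r$ with invertible counit. The $p$-terminal objects then form the essential image of $r$. This is a reflective subcategory, so it is closed under all limits that exist in $E$.
\item If $p$ is an isofibration, then $e$ is $p$-terminal exactly when, for $n\ge1$, every lifting problem of $\partial\Delta^n\inc\Delta^n$ against $p$ that sends the final vertex to $e$ has a solution. Indeed, this lifting property says that the right fibration $E_{/e}\to E\times_BB_{/pe}$ is trivial. That can be tested on the fibres over each $x\in E$, where the map is $\Map(x,e)\to\Map(px,pe)$; see \cite[2.1.2.1, 2.1.3.4]{HTT}.
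\end{enumerate}
\end{obs}

\begin{ex}[universal arrows and limits]\label{ex:comma}
Given functors $f\colon B\to A$ and $g\colon C\to A$, let $p\colon f\comma g\to C$ be the projection. The space of maps from $(b',c',\phi')$ to $(b,c,\phi\colon fb\to gc)$ in $f\comma g$ is the homotopy pullback of
\[\Map(b',b)\longrightarrow\Map(fb',gc)\longleftarrow\Map(c',c).\]
Call $\phi$ \emph{universal} if the left-hand map is an equivalence for all $b'$. In that case $(b,c,\phi)$ is $p$-terminal. The converse follows by taking $c'=c$ and the fibre over $\id_c$, for every $\phi'$.

In particular, let $\Delta\colon A\to A^X$ be the constant diagram functor and let $p\colon\Delta\comma A^X\to A^X$ send a cone to its base. The $p$-terminal objects are the limit cones. So a diagram $D$ is $X$-admissible exactly when $\Delta\comma D^X\to D^X$ is an admissible reflector.
\end{ex}

\section{Rigged complexes and resolutions}\label{sec:resolutions}

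\subsection*{Lifting along rigged cells}

\begin{defn}
A \emph{rigged complex} is a weight $V$ built from the empty weight by a transfinite sequence of attachments of the following kinds:
\begin{enumerate}[label=\arabic*)]
\item a $0$-cell $\emptyset\inc\bA_a$, whose vertex $\id_a$ is called a \emph{generator};
\item a cell $\partial\Delta^n\times\bA_a\inc\Delta^n\times\bA_a$ with $n\ge1$, whose final vertex is attached to a tight vertex;
\item an inner horn $\Lambda^n_k\times\bA_a\inc\Delta^n\times\bA_a$.
\end{enumerate}
Here a \emph{tight vertex} is one of the form $tv$, with $t$ a tight arrow and $v$ a generator. Rigged complexes are projective cofibrant.
\end{defn}

\begin{lem}\label{lem:rigged}
Let $V$ be a rigged complex and $p\colon E\to B$ a transformation of diagrams.
\begin{enumerate}[label=(\alph*)]
\item If $e\colon V\to E$ sends tight vertices to $p$-terminal objects, then $e$ is $\wlim Vp$-terminal.
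\item If $p$ is an admissible reflector, then $\wlim Vp$ is a reflector, and every $\wlim Vp$-terminal object is of the kind described in (a).
\end{enumerate}
\end{lem}

\begin{proof}
Let $\II$ be the nerve of the free isomorphism. The factorisation $E\to E\times_BB^{\II}\to B$ consists of a pointwise equivalence followed by a pointwise isofibration. By Recall \ref{rec:weights} we may therefore assume that $p$ is a pointwise isofibration, and use Observation \ref{obs:terminal}(c).

(a) For $m\ge1$, we must extend a map $\partial\Delta^m\times V\to E$, equal to $e$ on $\{m\}\times V$, to a lift of a given map $\Delta^m\times V\to B$. We proceed along the attachments that build $V$. An attachment $K\times\bA_a\inc L\times\bA_a$ poses a lifting problem of
\[\partial\Delta^m\times L\;\cup\;\Delta^m\times K\inc\Delta^m\times L\]
against $p_a$. For an inner horn this inclusion is inner anodyne, so a lift exists. Otherwise $K\inc L$ is $\partial\Delta^n\inc\Delta^n$ with $n\ge0$. The missing non-degenerate simplices surject onto both factors, so they have positive dimension and final vertex $(m,n)$. That vertex is sent to the value of $e$ at a tight vertex, which is $p$-terminal. Hence the missing simplices can be lifted in order of dimension.

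(b) We lift a given $b\colon V\to B$ along the attachments. At a generator $v$, choose a $p$-terminal object over $bv$. By admissibility, all tight vertices are then sent to $p$-terminal objects, so cells of the second kind can be lifted. Inner horns lift because $p$ is a pointwise isofibration. The resulting $e$ is $\wlim Vp$-terminal by (a). Any other $\wlim Vp$-terminal object over $b$ is isomorphic to $e$, which proves the last claim.
\end{proof}

\begin{cor}\label{cor:pointwise}
Let $U$ be projective cofibrant and $p\colon E\to B$ a transformation of diagrams.
\begin{enumerate}[label=(\alph*)]
\item If $e\colon U\to E$ sends every vertex to a $p$-terminal object, then $e$ is $\wlim Up$-terminal.
\item If each $p_a$ is a reflector and every $0$-arrow preserves $p$-terminal objects, then each $b\colon U\to B$ is isomorphic to $pe$ for some $e$ as in (a).
\end{enumerate}
The duals hold for $p$-initial objects. In particular, a cone in $\wlim UD$ that becomes a limit cone under every projection is a limit cone, and an arrow that becomes invertible under every projection is invertible.
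\end{cor}

\begin{proof}
Choose a projective cell complex $\tilde U$ and maps $i\colon U\to\tilde U$ and $\rho\colon\tilde U\to U$ with $\rho i=\id$. If we declare all arrows tight, then $\tilde U$ is rigged. For (a), the map $\Map(x,e)\to\Map(px,pe)$ is a retract of $\Map(x\rho,e\rho)\to\Map(px\rho,pe\rho)$, which is an equivalence by Lemma \ref{lem:rigged}. For (b), lift $b\rho$ and restrict along $i$. The duals follow by taking opposites. The last sentence follows from Example \ref{ex:comma}, since a cone of shape $\Delta^0$ is a limit cone exactly when it is invertible.
\end{proof}

\subsection*{The bar resolution}

In this subsection $W$ may be any diagram, cofibrant or not.

\begin{defn}\label{defn:resolution}
A \emph{resolution} of $W$ is a transformation of diagrams $q\colon V\to W$ such that $V$ is a rigged complex, its tight vertices are $q$-terminal, and each vertex of $W$ is isomorphic to the image of a tight vertex.
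\end{defn}

For a resolution, the $q$-terminal objects are precisely those isomorphic to tight vertices. Tight arrows preserve tight vertices, so $q$ is an admissible reflector.

\begin{defn}\label{defn:bar}
Let $\bA_n$ be the category of $n$-arrows of $\bA$. For $b\in\bA$, let $\mathcal E_n(b)$ be the category whose objects are pairs $(g,w)$, with $g\colon a\to b$ in $\bA_n$ and $w\in(Wa)_n$, and whose morphisms $(gf,w)\to(g,fw)$ are given by arrows $f$ of $\bA_n$. These form a simplicial object in categories, on which $\bA$ acts by postcomposition. The diagonal of its nerve is the usual bar construction $\Br W(b)$; cf.\ \cite[\S9]{May}. We write $g[w]$ for the vertex $(g,w)$, and $[w]$ for $\id[w]$.

For each tight $t\colon a\to b$ and each vertex $w\in Wa$, the morphism $t$ of $\mathcal E_0(b)$ gives an edge $t[w]\to[tw]$. Attach $\Delta^1\times\bA_b\inc\II\times\bA_b$ along each of these edges, and then fill the inner horns. The result is $QW$. The augmentation $(g,w)\mapsto gw$ sends these edges to degenerate ones, and the values of $W$ are quasi-categories, so it extends to a map $q\colon QW\to W$.
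\end{defn}

\begin{obs}\label{obs:localisation}
For a quasi-category $K$ and a simplicial set $Y$, the restriction $K^{\II\times Y}\to K^{\Delta^1\times Y}$ is a trivial fibration onto the full subcategory of pointwise invertible arrows. Hence restriction along $j\colon\Br W(b)\inc QW(b)$ is a trivial fibration from $K^{QW(b)}$ onto the full subcategory of $K^{\Br W(b)}$ spanned by the maps that invert all edges $gt[w]\to g[tw]$ with $t$ tight. In other words, $QW(b)$ is the localisation at these edges.
\end{obs}

\begin{prop}\label{prop:bar}
The map $q\colon QW\to W$ is a resolution, whose generators are the vertices $[w]$.
\end{prop}

\begin{proof}
An $n$-simplex of $\Br W(b)$ is a composable string $(g,f_n,\dots,f_1,w)$ of $n$-simplices. Call it \emph{basic} if $g$ is an identity. Each simplex is uniquely of the form $gz$ with $z$ basic, and a degeneracy of a simplex is basic exactly when the simplex is. By the Eilenberg--Zilber lemma, each simplex is therefore uniquely of the form $g\cdot\alpha^*z$, with $\alpha$ a surjection and $z$ basic and non-degenerate. This says that $\Br W$ is obtained by attaching, in order of dimension, one cell for each non-degenerate basic simplex. The $0$-cells are the $[w]$, and the final vertex of every basic simplex is one of these. So $\Br W$ is rigged. Both vertices of each attached copy of $\II$ are tight, so $QW$ is rigged too.

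We have $q[w]=w$ and $t[w]\cong[tw]$ for tight $t$. It remains to show that each $[w]$ is $q$-terminal. The formula $w\mapsto(\id,w)$ defines a map $r\colon Wb\to\Br W(b)$ with $qjr=\id$. The morphisms $g\colon(g,w)\to(\id,gw)$ are natural in $(g,w)$ and compatible with simplicial operators. They therefore define a homotopy $H\colon\Br W(b)\times\Delta^1\to\Br W(b)$ from the identity to $rqj$, for which $qjH$ and $Hr$ are constant.

By Observation \ref{obs:localisation}, whiskering with $j$ is bijective on 2-cells between functors into a quasi-category. So there is a 2-cell $\nu\colon\id\Rightarrow jrq$ with $\nu j=jH$. It satisfies $\nu jr=\id$ and $q\nu j=\id$, and the latter gives $q\nu=\id$. These are the triangle identities for an adjunction $q_b\dashv jr$ with identity counit. Hence $[w]=jrw$ is $q$-terminal.
\end{proof}

\subsection*{Coreflective weights}

From now on $W$ is again projective cofibrant, and $q\colon V\to W$ is any resolution. We prove Theorems \ref{thm:existence} and \ref{thm:creation} for this resolution, reading ``$\sigma s\cong[s]$'' as ``$\sigma s$ is $q$-terminal''. It will follow from Theorem \ref{thm:existence} that the next definition does not depend on the choice.

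\begin{defn}
The weight $W$ is \emph{coreflective} if each of its vertices is isomorphic to the image of a $q$-initial object, and every $0$-arrow of $\bA$ preserves $q$-initial objects. A vertex $w$ of a coreflective weight is \emph{generic} if such a $q$-initial object is also $q$-terminal.
\end{defn}

By the dual of Observation \ref{obs:terminal}(b), this agrees with the definition in the introduction when $V=QW$.

\begin{lem}\label{lem:section}
Let $\sigma\colon W\to V$ be a transformation with an invertible 2-cell $\eta\colon\id_W\Rightarrow q\sigma$. Then $\eta$ is the unit of an adjunction $\sigma\dashv q$ in the 2-category of weights, provided that either
\begin{enumerate}[label=(\alph*)]
\item $\sigma$ is $\wlim Wq$-terminal or $\wlim Wq$-initial, or
\item $\sigma s$ is $q$-terminal for all $s$ in a set $S$ that generates $W$ up to retracts.
\end{enumerate}
\end{lem}

\begin{proof}
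By Lemma \ref{lem:rigged}(a), $\id_V$ is $\wlim Vq$-terminal. So there is a 2-cell $\epsilon\colon\sigma q\Rightarrow\id_V$ with $q\epsilon=(\eta q)^{-1}$, which is one triangle identity. The other asserts that $\theta=\epsilon\sigma\cdot\sigma\eta$ is the identity of $\sigma$. Interchange gives $\eta q\sigma\cdot\eta=q\sigma\eta\cdot\eta$, so $\eta q\sigma=q\sigma\eta$ and $q\theta=\id$. In case (a), $q$ acts injectively on endomorphisms of $\sigma$, and we are done.

In case (b), the same reasoning shows that each component $\theta_s$ is an identity. Hence so is $\theta_{fs}=f\theta_s$, and so is the component at any retract of $fs$. By Corollary \ref{cor:pointwise}, $\theta$ is invertible. Interchange gives $\theta\cdot\epsilon\sigma=\epsilon\sigma\cdot\sigma q\theta=\epsilon\sigma$, so $\theta\cdot\theta=\theta$ and therefore $\theta=\id$.
\end{proof}

\begin{prop}\label{prop:adjoint}
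The weight $W$ is coreflective if and only if $q$ has a left adjoint $\sigma$ with invertible unit in the 2-category of weights. In that case, $w$ is generic if and only if $\sigma w$ is $q$-terminal.
\end{prop}

\begin{proof}
If $W$ is coreflective, the dual of Corollary \ref{cor:pointwise} provides a $\wlim Wq$-initial $\sigma$ with $q\sigma\cong\id_W$, and Lemma \ref{lem:section}(a) applies. Conversely, such an adjunction evaluates to adjunctions $\sigma_b\dashv q_b$ with invertible units. The $q$-initial objects are thus those isomorphic to some $\sigma w$, and they are preserved by each $0$-arrow $f$ because $f\sigma w=\sigma fw$. This description also proves the last sentence.
\end{proof}

\section{Completeness of limits with coreflective weights}\label{sec:sufficiency}

\begin{prop}\label{prop:reflectors}
Let $W$ be coreflective and let $p\colon E\to B$ be an admissible reflector.
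\begin{enumerate}[label=(\alph*)]
\item The functor $\wlim Wp$ is a reflector.
\item A pointwise exact square from $p$ to an admissible reflector $p'$ induces an exact square from $\wlim Wp$ to $\wlim W{p'}$.
\item If $w\in Wa$ is generic, the square from $\wlim Wp$ to $p_a$ given by $\pi_w$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\sigma\dashv q$ as in Proposition \ref{prop:adjoint}. For each diagram $D$, the functor $q^*\colon\wlim WD\to\wlim VD$ is left adjoint to $\sigma^*$, and these adjunctions commute with transformations in $D$. So for $x\colon W\to E$ and $e\colon V\to E$, the map $\Map(x,e\sigma)\to\Map(px,pe\sigma)$ is equivalent to the map $\Map(xq,e)\to\Map(pxq,pe)$. It follows that if $e$ is $\wlim Vp$-terminal, then $e\sigma$ is $\wlim Wp$-terminal.

Given $b\colon W\to B$, Lemma \ref{lem:rigged} supplies a $\wlim Vp$-terminal $e$ with $pe\cong bq$. Then $pe\sigma\cong bq\sigma\cong b$, which proves (a). It also shows that the $\wlim Wp$-terminal objects are, up to isomorphism, exactly the composites $e\sigma$ in which $e$ sends tight vertices to $p$-terminal objects. A pointwise exact square preserves this description, which proves (b). If $w$ is generic, then $\sigma w$ is isomorphic to a tight vertex, so $e\sigma w$ is $p$-terminal. This proves (c).
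\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}, sufficiency]
Suppose $W$ is coreflective and $D$ is $X$-admissible. Apply Proposition \ref{prop:reflectors} to the admissible reflector $\Delta\comma D^X\to D^X$ of Example \ref{ex:comma}. Its weighted limit is the corresponding projection for $\wlim WD$. Thus (iii) implies (i), limit-preserving transformations induce limit-preserving functors, and generic projections preserve limits. That (i) implies (ii) is immediate.
\end{proof}

\subsection*{Absolute lifting diagrams in an \texorpdfstring{$\infty$}{infinity}-cosmos}

The following extends \cite[Proposition 4.9]{RV}. As there, a transformation of cospans is \emph{right exact} if it carries an absolute right lifting diagram for the first cospan to an absolute right lifting diagram. An $\infty$-cosmos has all limits weighted by projective cell complexes \cite[\S6.2]{Elements}.

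\begin{thm}\label{thm:cosmos}
Let $\mathcal K$ be an $\infty$-cosmos and $W$ a coreflective projective cell complex. Let $C\xrightarrow{g}A\xleftarrow{f}B$ be a cospan of simplicial functors $\bA\to\mathcal K$. Suppose that each $g_a$ has an absolute right lifting through $f_a$, and that tight arrows act by right exact transformations. Then $\wlim Wg$ has an absolute right lifting through $\wlim Wf$. The projections at generic vertices are right exact, as is the transformation induced by any pointwise right exact transformation between two such cospans.
\end{thm}

\begin{proof}
First consider a single cospan in $\mathcal K$. For $Z\in\mathcal K$, let
\[p^Z\colon\Fun(Z,f)\comma\Fun(Z,g)\to\Fun(Z,C)\]
be the projection. A 2-cell $\lambda\colon f\ell\Rightarrow g$ is an absolute right lifting exactly when, for every $c\colon Z\to C$, the arrow $\lambda c$ is universal in the sense of Example \ref{ex:comma}. Sufficiency follows on taking path components. For necessity, an absolute right lifting induces a fibred equivalence $B\comma\ell\simeq f\comma g$ over $C\times B$ \cite[\S3.5]{Elements}, and $\Fun(Z,-)$ preserves comma objects and fibred equivalences.

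Consequently, the cospan has an absolute right lifting exactly when each $p^Z$ is a reflector and precomposition with each $Z'\to Z$ is exact. For the ``if'' direction, take $\lambda$ to be a $p^C$-terminal object over $\id_C$. Likewise, a transformation of cospans is right exact exactly when it induces exact squares for all $Z$.

In the situation of the theorem, each $p^Z$ is therefore an admissible reflector, and precomposition gives pointwise exact squares. Since $\Fun(Z,-)$ preserves weighted limits, all of the assertions follow from Proposition \ref{prop:reflectors}.
\end{proof}

\begin{rmk}
With $g$ an identity, the theorem concerns right adjoints of $f$, and so includes limits of shape $X$. It includes right adjoints with invertible counit, since the counit is invertible exactly when the transformation from the cospan $(f,\id_A)$ to $(\id_A,\id_A)$ is right exact. It therefore also includes cartesian fibrations, which are the isofibrations $p\colon E\to B$ for which $E^{\Delta^1}\to B\comma p$ has such an adjoint \cite[\S5.2]{Elements}.
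\end{rmk}

\section{Recovering the adjoint from a limit}\label{sec:necessity}

We now carry out step (III). We first embed $V$ and $W$ in diagrams that have limits, and then glue these together along $q$. Both operations must be strictly simplicially functorial, so we give explicit models.

\subsection*{Completions and collages}

\begin{defn}\label{defn:P}
Choose an uncountable regular cardinal $\kappa$ exceeding the size of the shape $X$ and of the quasi-categories to be completed. Let $\Sp$ be a small full subcategory of the quasi-category of spaces that, up to equivalence, contains the $\kappa$-small Kan complexes and is closed under $\kappa$-small limits. Define
\[PK=\Sp^{(\Sp^K)},\qquad y\colon K\to PK,\quad (yk)(F)=Fk.\]
Then $P$ is a simplicial functor and $y$ is simplicially natural. Each $PK$ has $\kappa$-small limits, computed pointwise, and each $Pf$ preserves them. The constant functor at a fixed point-space gives a strictly natural terminal object $\top\in PK$. Let $P^\times K\subset PK$ be the full subcategory of objects isomorphic to finite products of objects $yk$. This defines a simplicial subfunctor of $P$.

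For $\kappa$-small $K$, the functor $y$ is fully faithful. Indeed, by the Yoneda lemma $yk$ is corepresented by $\Map(k,-)\in\Sp^K$, so a second application of that lemma gives $\Map(yk,yk')\simeq\Map(k,k')$.
\end{defn}

\begin{lem}\label{lem:P}
Both $Pq$ and $P^\times q$ are admissible reflectors. If $p$ denotes either one, then a $p$-terminal object whose image is isomorphic to $yw$ is isomorphic to $yv$ for a $q$-terminal $v$.
\end{lem}

\begin{proof}
Each $q_a$ has a right adjoint $r_a$ with invertible counit. For tight $t\colon a\to b$, exactness says that the unit $tr_a\Rightarrow r_bq_btr_a\cong r_bt$ is pointwise invertible, and hence invertible. Simplicial functors preserve adjunctions and invertible 2-cells. So $Pq_a\dashv Pr_a$ has invertible counit, and $Pt$ carries the essential image of $Pr_a$ into that of $Pr_b$. Finally, $(Pr_a)yw=yr_aw$. The same argument applies to $P^\times$.
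\end{proof}

\begin{defn}\label{defn:collage}
Let $Z$ be a quasi-category and $Z_0$ a \emph{sieve} in it, that is, a full subcategory containing the domain of every arrow whose codomain it contains. The \emph{collage} of a functor $p\colon E\to B$ over $(Z,Z_0)$ is the simplicial set $\coll(p)$ for which a map $K\to\coll(p)$ is a triple
\[z\colon K\to Z,\qquad b\colon K\to B,\qquad e\colon z^{-1}Z_0\to E,\]
such that $pe$ is the restriction of $b$. This construction is simplicially functorial in $p$ and has natural projections to $Z$ and $B$. Over $Z_0$ it is $Z_0\times E$, and over the complementary full subcategory $Z_1$ it is $Z_1\times B$. For $(Z,Z_0)=(\Delta^1,\{0\})$ it is the relative join of \cite{Kerodon}.
\end{defn}

\begin{obs}\label{obs:collage}
The collage is a quasi-category. To fill an inner horn, first fill it in $Z$. If the final vertex lies over $Z_0$, then the whole simplex does, and we fill in $E$. Otherwise the part over $Z_0$ is already contained in the horn, and we fill in $B$.

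Its mapping spaces can be read off from the definition. The space of maps from $(z,e)$ to $(z',e')$, both over $Z_0$, is $\Map(z,z')\times\Map(e,e')$. The space of maps from any object, with projections $z$ and $b$, to an object $(z',b')$ over $Z_1$ is $\Map(z,z')\times\Map(b,b')$. There are no other maps.

Now let $(Z,Z_0)=(\Delta^1,\{0\})$, let $p$ be a transformation of diagrams, and suppose that $W$ is not the empty weight. Then $\wlim W{\Delta^1}$ is a poset, with the constant maps $0$ and $1$ as distinct least and greatest elements. By the defining property of the collage, the full subcategory of $\wlim W{\coll(p)}$ lying over these two elements is $\coll(\wlim Wp)$.
\end{obs}

\begin{lem}\label{lem:collage}
Let $p\colon E\to B$ be a reflector. Suppose that $Z$ and $E$ have limits of shape $X$ and that $p$ preserves them.
\begin{enumerate}[label=(\alph*)]
\item $\coll(p)$ has limits of shape $X$, and the projection to $B$ preserves them.
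\item If a diagram of shape $X$ lying over $Z_1$ has a limit $(z,e)$ lying over $Z_0$, then $e$ is $p$-terminal.
\item An exact square between two such reflectors, whose component $E\to E'$ preserves limits of shape $X$, induces a functor of collages that preserves them.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\subset Z\times E$ be the full subcategory of pairs $(z,e)$ such that $z\in Z_0$ or $e$ is $p$-terminal. There is a natural functor $Z\times E\to\coll(p)$, given by $(z,e)\mapsto(z,pe,e|_{z^{-1}Z_0})$. Its restriction to $M$ is fully faithful by Observation \ref{obs:collage}, and essentially surjective because $p$ is a reflector.

The subcategory $M$ is closed under limits of shape $X$ in $Z\times E$. To see this, let $(z,e)$ be the limit of a diagram in $M$. If some vertex of the diagram lies over $Z_0$, then so does $z$. If none does, then $e$ is a limit of $p$-terminal objects and so is $p$-terminal. This proves (a) and (b). For (c), exactness ensures that $Z\times E\to Z\times E'$ carries $M$ into its counterpart $M'$.
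\end{proof}

\subsection*{Detection by binary products}

Condition (ii) of Theorem \ref{thm:existence} says nothing about the naturality of products. We first show that this is automatic.

\begin{lem}\label{lem:natural}
Suppose that $W$ is non-empty and satisfies condition (ii) of Theorem \ref{thm:existence}. Let $\phi\colon A\to B$ be a transformation between diagrams admissible for binary products, whose components preserve binary products. Then $\wlim W\phi$ preserves binary products.
\end{lem}

\begin{proof}
Use the dual collage $Na=\coll(\phi_a\op)\op$ over $\Delta^1$. It contains $Ba$ over $0$ and $Aa$ over $1$, with $\Map(b,x)=\Map(b,\phi x)$ for $b\in Ba$ and $x\in Aa$, and it has no maps from $Aa$ to $Ba$. A product in $Aa$ remains a product in $Na$, because $\phi_a$ preserves it. If one of two objects lies in $Ba$, their product is the product of their projections to $Ba$. Tight arrows preserve products of both kinds, so $N$ is admissible and $\wlim WN$ has binary products.

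Let $x,x'\in\wlim WA$, with product $x\times x'$ there, and let $m$ be their product in $\wlim WN$. There is an arrow $x\times x'\to m$, so $m$ lies over the constant map $1$. It thus lies in the full subcategory $\wlim WA$, and that arrow is invertible. By the dual of Observation \ref{obs:collage}, its universal property with respect to objects $b\in\wlim WB$ says that
\[\Map(b,\phi(x\times x'))\to\Map(b,\phi x)\times\Map(b,\phi x')\]
is an equivalence, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}, necessity]
Assume (ii). The empty weight is coreflective, so suppose that $W$ is non-empty. Let $p\colon E\to B$ be $P^\times q\colon P^\times V\to P^\times W$, and let $D$ be its pointwise collage over $(\Delta^1,\{0\})$. By Lemmas \ref{lem:P} and \ref{lem:collage}, $D$ is admissible for binary products, and the components of $D\to B$ preserve them.

Consider two objects of $\wlim WD$: the object $\top\colon W\to E$, lying over $0$, and the object $y\colon W\to B$, lying over $1$. Let $m$ be their product. Since $m$ maps to $\top$, it lies over $0$ and is a transformation $m\colon W\to E$. Its second projection is an arrow $\xi\colon pm\to y$ in $\wlim WB$. By Corollary \ref{cor:pointwise}, $\top$ and $p\top$ are terminal in $\wlim WE$ and $\wlim WB$ respectively. Lemma \ref{lem:natural}, applied to $D\to B$, shows that $pm$ is the product of $p\top$ and $y$. So $\xi$ is invertible.

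By Observation \ref{obs:collage}, the universal property of $m$ with respect to $x\in\wlim WE$ says that the composite
\[\Map(x,m)\xrightarrow{\ p\ }\Map(px,pm)\xrightarrow{\ \xi\ }\Map(px,y)\]
is an equivalence. Hence $m$ is $\wlim Wp$-terminal.

For a vertex $w$, write $mw\cong yv_1\times\dots\times yv_k$. Then $yqv_1\times\dots\times yqv_k\cong yw$. Evaluating both sides at the constant functor with value a two-point space gives $2^k=2$, so $k=1$. By Recall \ref{rec:weights}, $m\cong y\sigma$ for some $\sigma\colon W\to V$. As $y$ is pointwise fully faithful and $py=yq$, we have $q\sigma\cong\id_W$, and $\sigma$ is $\wlim Wq$-terminal. Lemma \ref{lem:section}(a) and Proposition \ref{prop:adjoint} show that $W$ is coreflective.

Finally, suppose that $\pi_w$ preserves this product, where $w\in Wa$. The same computation of mapping spaces, performed in $Da$, shows that $mw$ is $p$-terminal. So $\sigma w$ is $q$-terminal, and $w$ is generic.
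\end{proof}

\subsection*{Creation of limits}

To treat other shapes we need a quasi-categorical form of a classical observation on absolute limits; cf.\ \cite{Pare}.

\begin{lem}\label{lem:absolute}
If the identity functor of a quasi-category $X$ admits a cone, then $X$ is absolute.
\end{lem}

\begin{proof}
Let $\gamma$ be such a cone, with summit $x$, and let $d\colon X\to A$ be a diagram. A cone over $d$ with summit $a\colon K\to A$ is a 2-cell $\mu\colon a\,\mathrm{pr}_K\Rightarrow d\,\mathrm{pr}_X$ between functors $K\times X\to A$. Interchange of $\mu$ with $K\times\gamma$ gives $\mu=d\gamma\cdot\mu_x$, where we suppress whiskering with projections.

We claim that a cone $\lambda$ with summit an object $\ell$ is a limit cone exactly when there is an arrow $u\colon dx\to\ell$ with $\lambda\cdot u=d\gamma$ and $u\cdot\lambda_x=\id$. If $\lambda$ is a limit cone, the first equation defines $u$, and the second follows from $\lambda\cdot u\cdot\lambda_x=d\gamma\cdot\lambda_x=\lambda$. Conversely, given $u$, the function $\mu\mapsto u\cdot\mu_x$ is inverse to $\theta\mapsto\lambda\cdot\theta$, so $\lambda$ is an absolute right lifting. Every functor preserves the two equations.
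\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:creation}]
Conditions (iii) and (iv) are equivalent by Lemma \ref{lem:section}(b) and Proposition \ref{prop:adjoint}. Clearly (i) implies (ii) and (v).

\emph{(iii) implies (i).} By Theorem \ref{thm:existence}, the limits exist and the $\pi_s$ preserve them. An arrow of $\wlim WD$ that is invertible at each $s\in S$ is invertible at each retract of each $fs$. It is therefore invertible, by Corollary \ref{cor:pointwise}. Applying this to the comparison arrow from a cone to the limit cone shows that the $\pi_s$ jointly reflect limits.

\emph{(ii) implies (iii).} By Theorem \ref{thm:existence}, only generation up to retracts remains to be shown. Let $W'\subset W$ be the pointwise full subweight spanned by the retracts of the vertices $fs$. Let $U$ be obtained by filling the inner horns of the pushout
\[(W\times\Delta^1)\cup_{W'\times\Delta^1}(W'\times\II).\]
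The diagram $PU$ is admissible for binary products. The composite $W\times\Delta^1\to U\to PU$ is an arrow $\alpha\colon x\to x'$ of $\wlim W{PU}$ that is invertible at each $s\in S$. So the span $x'\leftarrow x\to\top$ becomes a product under each $\pi_s$. By (ii) it is a product, and $\alpha$ is invertible. Since $y$ is fully faithful, the edge $\{w\}\times\Delta^1$ is invertible in $Ub$ for every vertex $w\in Wb$.

On the homotopy category of $Wb$, let $R_w\subset\hom(-,w)$ be the subpresheaf of arrows that factor through an object of $W'b$. These inclusions are natural in $w$ and invertible for $w\in W'b$. They therefore define a functor from $Ub$ to the category of presheaves of sets, sending $\{w\}\times\Delta^1$ to $R_w\subset\hom(-,w)$. Hence every one of these inclusions is invertible. So $\id_w$ factors through an object of $W'b$, and $w\in W'b$.

\emph{(v) implies (iv), when $S$ generates $W$.} An inner anodyne extension of $X$ has the same limits, so we may assume that $X$ is a quasi-category. Let $Z=PX$, write $\delta\colon X\to Z$ for the embedding, and let $Z_0$ be the sieve of summits of cones over $\delta$. If some $\delta x$ lay in $Z_0$, full faithfulness would give a cone over $\id_X$. By Lemma \ref{lem:absolute} this is impossible, so $\delta$ lands in $Z_1$.

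Let $p\colon E\to B$ be $Pq\colon PV\to PW$, and let $D$ be its pointwise collage over $(Z,Z_0)$. It is $X$-admissible by Lemmas \ref{lem:P} and \ref{lem:collage}.

We next express $y\in\wlim WB$ as a limit of shape $X$. Choose a vertex $x_0\in X$, and let $R\colon X\to\Sp^{\Sp}$ be the right Kan extension of the object $\id_{\Sp}$ along $x_0\colon\Delta^0\to X$. Right Kan extensions compose, so the limit of $R$ is $\id_{\Sp}$. Postcomposition is an action $\Sp^{\Sp}\times PK\to PK$ that is simplicially natural in $K$. Acting on $y$ gives a functor $\Sp^{\Sp}\to\wlim WB$ whose composite with each projection preserves limits of shape $X$. It carries $R$ to a diagram $\beta\colon X\to\wlim WB$, equipped with a cone with summit $y$ that is a limit cone at every vertex of $W$.

Since $\delta$ lands in $Z_1$, the pair $(\delta,\beta)$ is a diagram $X\to\wlim WD$. Take its limit cone. At each vertex of $W$ this projects to a cone over $\delta$, so its summit lies over $Z_0$ and has a component $m\colon W\to E$. Projecting to $B$ gives a cone $\chi$ over $\beta$ with summit $pm$. For $s\in S$, the projection $\pi_s$ preserves the limit. So Lemma \ref{lem:collage} shows that $ms$ is $p$-terminal and that $\chi_s$ is a limit cone.

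Every $0$-arrow acts on $B$ by a functor preserving limits of shape $X$, and $S$ generates $W$. Hence $\chi_w$ is a limit cone for every vertex $w$. By Corollary \ref{cor:pointwise}, both $pm$ and $y$ are limits of $\beta$, so $pm\cong y$.

Lemma \ref{lem:P} now gives $ms\cong yv_s$ with $v_s$ a $q$-terminal object. If $w\cong fs$, then $mw\cong y(fv_s)$. So $m\cong y\sigma$ for some $\sigma\colon W\to V$, by Recall \ref{rec:weights}. Full faithfulness of $y$ gives $q\sigma\cong\id_W$ and $\sigma s\cong v_s$, which is (iv).
\end{proof}

\section{Homotopy limits and other examples}\label{sec:examples}

\subsection*{Homotopy limits}

\begin{proof}[Proof of Corollary \ref{cor:holim}]
The homotopy limit is $\wlim WD$, where $W$ is a projective cofibrant weight whose values are contractible Kan complexes. Let $*$ be the terminal weight. Then $\Br{*}(b)$ is the nerve of $\bA/b$, so $Q{*}(b)$ is $L_b$ by Observation \ref{obs:localisation}. The resolution $Q{*}\to *$ lifts through the pointwise trivial fibration $W\to *$ to a resolution $q\colon Q{*}\to W$. Its $q$-initial and $q$-terminal objects are the initial and terminal objects of the $L_b$, and $\id_b$ is terminal by Proposition \ref{prop:bar}. Theorem \ref{thm:existence} now gives the first two assertions.

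If only identities are tight, then $L_b\simeq\bA/b$. For $f\colon a\to b$, postcomposition is the forgetful functor $(\bA/b)/f\to\bA/b$, which preserves initial objects whenever $\bA/b$ has one.
\end{proof}

For instance, let $\bA$ index a cospan, with legs $f$ and $g$ and apex $c$. The criterion says that $f$ and $g$ are both initial in $L_c$, which happens exactly when both are tight. Thus the usual hypothesis for homotopy pullbacks, as in \cite[5.4.5.5]{HTT}, cannot be dropped for either leg.

\subsection*{Comparison with rigged cells}

\begin{ex}[earlier theorems]
If all arrows are tight, then every vertex of $QW$ is $q$-terminal, so $q$ is a pointwise equivalence. Every weight is then coreflective and every vertex is generic. This recovers \cite[Theorem 1.1]{RV}.

For any choice of tight arrows, Lemma \ref{lem:rigged} and Example \ref{ex:comma} show that a rigged complex satisfies condition (i) of Theorem \ref{thm:existence}, and that the projections at its generators preserve limits. So after filling inner horns it is coreflective, with generic generators. The weight for algebras over a monad is a rigged complex by \cite[5.10, 5.15]{RV}. The weight for a terminally rigged $n$-inserter \cite{Ko} is a rigged complex with one generator and one further cell.
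\end{ex}

In the next two examples $W$ is the terminal weight. We say that it is \emph{presented} by a rigged complex $V$ if $\wlim WD\to\wlim VD$ is an equivalence for all diagrams $D$. In both examples such a $V$ would be non-empty, as constant diagrams show, and so would have a generator.

\begin{ex}[limits that no projection preserves]\label{ex:comonad}
Let $\bA$ be the simplicial monoid $(\Delta^1,\min)$, with only the identity tight. A diagram is a quasi-category $A$ with a strictly idempotent comonad $e$. The terminal weight is a retract of the representable one, so it is projective cofibrant. Its weighted limit is the image $eA$, which is coreflective in $A$ and therefore has limits of any shape that $A$ has. Hence $W$ is coreflective.

For $A=\Delta^1$ acting on itself, the only projection is $\{0\}\inc\Delta^1$, which does not preserve the terminal object. So $W$ has no generic vertex and is not presented by a rigged complex.
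\end{ex}

\begin{ex}[creation without rigged cells]\label{ex:regular}
Let $\bA$ be the category generated by $h\colon a\to c$ and $l\colon c\to a$, subject to $hlh=h$ and $lhl=l$. Let $h$ be the only non-identity tight arrow. The terminal weight is the retract of $\bA_c$ determined by the idempotent $hl$, and $\wlim WD$ is the part of $Dc$ fixed by $hl$. If $v$ is the generator of $QW$ at $a$, then $hv$ is tight and is fixed by $hl$. It thus defines a map $\sigma$ as in Theorem \ref{thm:creation}(iv), with $S$ consisting of the vertex at $c$. So the projection to $Dc$ creates limits, although the idempotent $hl$ need not preserve them.

Suppose that a rigged complex $V$ presents $W$. Take $Da=\Delta^1$ and $Dc=\Delta^0$, with $l$ selecting $0$. This diagram is $\emptyset$-admissible, and the projection to $Da$ does not preserve the terminal object. So all generators of $V$ lie at $c$. Its tight vertices are then just its generators, and $V$ remains rigged when $h$ is no longer declared tight. The projection to $Dc$ must therefore preserve the terminal object whenever $Da$ and $Dc$ have one. The diagram obtained by exchanging the roles of $a$ and $c$ contradicts this.
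\end{ex}

\subsection*{The restrictions on shapes}

\begin{ex}[pullbacks]\label{ex:pullbacks}
In Theorem \ref{thm:existence}(ii), products cannot be replaced by pullbacks. Let $\bA$ be a single arrow that is not tight, and let $W$ be the weight $\{1\}\inc\Delta^1$. The weighted limit of $F\colon A\to B$ is $B\comma F$. If $A$ and $B$ have pullbacks, then $B\comma F\to A$ is a cartesian fibration whose base and fibres have pullbacks, and whose reindexing functors preserve them. So $B\comma F$ has pullbacks, by the duals of \cite[4.3.1.5, 4.3.1.11]{HTT}.

On the other hand, let $B$ be the category of non-empty finite sets, and let $F\colon\Delta^0\to B$ select a two-element set. Its two points have no product in $B\comma F$. So $W$ is not coreflective.
\end{ex}

\begin{ex}[empty and absolute shapes]\label{ex:empty}
Both exclusions in Theorem \ref{thm:creation}(v) are necessary. If $X$ is absolute, then (v) holds for every weight, by the case in which all arrows are tight.

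For $X=\emptyset$, let $\bA$ be the monoid $(\Delta^1,\max)$, with only the identity tight. A diagram is a quasi-category $A$ with a strictly idempotent monad $t$. Let $W$ be representable and let $S$ consist of both of its vertices. Then $\wlim WD=A$, and the two projections are the identity and $t$. A reflective subcategory contains the terminal object up to isomorphism, so $t$ preserves it and (v) holds. But (ii) fails. On the lattice of subsets of a two-element set, the closure operator that fixes the empty set and sends every other subset to the whole set does not preserve binary meets.
\end{ex}

\end{document}
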